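\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{The exact rate of convergence of the lattice\\ dynamical $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
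\maketitle

\begin{abstract}
We determine how fast the nearest-neighbour discretisation of the dynamical $\Phi^4_3$ model converges. For every coupling constant, every positive time and every initial condition in $\CC^{-1/3}$, the error in $\CC^\alpha$, $\alpha<-\frac32$, is of order $\eps\sqrt{|\log\eps|}$ in probability, once a vanishing third order term is included in the renormalisation constant. No approximation built from the same discretised noise does better. For initial conditions of regularity $\eta\in(-\frac23,-\frac13)$ the rate is $\eps^{2+3\eta}$, and this is again sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the error made when the dynamical $\Phi^4_3$ model
\begin{equation}\label{e:Phi}
\partial_t\Phi=\Delta\Phi+(\infty-a)\Phi-\lambda\Phi^3+\xi,\qquad \Phi(0)=\Phi_0,
\end{equation}
on the unit torus $\T^3$ is replaced by the system of SDEs
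\begin{equation}\label{e:DPhi}
\partial_t\Phi^\eps=\Delta^\eps\Phi^\eps+(C^{(\eps)}-a)\Phi^\eps-\lambda(\Phi^\eps)^3+\xi^\eps,\qquad \Phi^\eps(0)=\Phi_0^\eps,
\end{equation}
on the dyadic grid $\T^3_\eps$. Here $\lambda>0$, $a\in\R$, $\xi$ is space-time white noise, $\Delta^\eps$ is the nearest-neighbour Laplacian, and $\xi^\eps(t,x)$ is the average of $\xi(t,\cdot)$ over the cube of side $\eps$ centred at $x$.

Local solutions of \eqref{e:Phi} were constructed in \cite{Hai14}, and they are global by \cite{MW17}. Hairer and Matetski \cite[Thm.~1.1]{HM18} proved that, for $\Phi_0\in\CC^\eta$ with $\eta>-\frac23$ and suitable $C^{(\eps)}$, the solutions of \eqref{e:DPhi} converge in probability to that of \eqref{e:Phi}, up to its lifetime. Zhu and Zhu \cite{ZZ18} obtained convergence independently. See also \cite{EH19} for a general framework and \cite{GH21} for uniform bounds on the lattice. These convergence theorems state no rate.

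Rates are known in lower dimensions. We mention \cite{MZ21,MWY24} for Galerkin schemes in dimension two, and \cite{GS22} for the observation, in dimension one, that the rate improves in distributional norms. The work closest to ours is that of Gerencs\'er, Hsu and Steele \cite{GHS26}. They find the sharp rate, and the law of the fluctuations, for the KPZ equation with mollified noise, and they leave both the $\Phi^4$ equation and discrete approximations for future work.

To state our results, let $G$ be the Green's function of $\partial_t-\Delta^\eps+1$ on $\R\times\T^3_\eps$ and let $\bar c(z)=\int G(z+y)G(y)\,dy$. Writing $G_{ab}=G(z_a-z_b)$ and $\bar c_{ab}=\bar c(z_a-z_b)$, we set $C_1^{(\eps)}=\bar c(0)$, $C_2^{(\eps)}=2\int G\bar c^{\,2}$ and
\begin{equation}\label{e:I}
\begin{split}
I^{(\eps)}=54\,C_2^{(\eps)}\!\int G\bar c-\iint\Big(&108\,G_{12}G_{23}\,\bar c_{13}\bar c_{23}\,(2\bar c_{12}+\bar c_{13}+\bar c_{23})\\
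&+18\,G_{12}G_{13}\,\bar c_{23}^{\,2}\,(\bar c_{23}+6\bar c_{12})\Big)\,dz_2\,dz_3 .
\end{split}
\end{equation}
We will see in Lemma~\ref{l:C3} that $I^{(\eps)}$ has a limit $I^{(0)}$, and we take
\begin{equation}\label{e:C}
C^{(\eps)}=3\lambda C_1^{(\eps)}-9\lambda^2C_2^{(\eps)}+\lambda^3C_3^{(\eps)},\qquad C_3^{(\eps)}=I^{(0)}-I^{(\eps)}=O(\eps|\log\eps|^2).
\end{equation}
The first two terms are the usual ones.

Let $\Phi_0\in\CC^\eta$ be deterministic. We assume $\eta\in(-\frac23,-\frac13]$, all smoother data being covered by $\eta=-\frac13$, and we set
\[
s=2+3\eta,\qquad \sigma_1=\max\{\tfrac12,|\eta|\},\qquad
r_\eps=\begin{cases}\eps\sqrt{|\log\eps|}&\text{if }s=1,\\ \eps^s&\text{if }s<1.\end{cases}
\]
We let $\Phi_0^\eps$ be the restriction to the grid of the smooth Fourier truncation $\rho_J\Phi_0$ defined at the end of this section. Inside a $\CC^\alpha$ norm, grid functions are extended to be constant on the cubes.

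\begin{theorem}\label{t:main}
Let $\lambda>0$, $a\in\R$ and $T>0$. The solutions $\Phi^\eps$ of \eqref{e:DPhi} converge on $[0,T]$ to a process $\Phi$, which is the solution of \eqref{e:Phi} from \cite{Hai14} up to a fixed shift of $a$. Moreover:
\begin{enumerate}
\item[(i)] For $0<s'<s$ and $\alpha<-\sigma_1-s'$, one has almost surely
\[
\sup_{t\le T}\|\Phi(t)-\Phi^\eps(t)\|_{\CC^\alpha}=O(\eps^{s'}).
\]
\item[(ii)] For $\alpha<-\sigma_1-s$, one has
\[
\lim_{K\to\infty}\ \sup_\eps\ \sup_{t\le T}\ \P\big(\|\Phi(t)-\Phi^\eps(t)\|_{\CC^\alpha}>Kr_\eps\big)=0 .
\]
\item[(iii)] If $a$ and $\Phi^\eps_0$ are replaced in \eqref{e:DPhi} by deterministic $\tilde a^\eps$ and $\tilde\Phi_0^\eps$ such that $d_\eps=|\tilde a^\eps-a|+\|\tilde\Phi^\eps_0-\Phi_0^\eps\|_{\CC^\eta}\le1$, then (ii) holds with $r_\eps+d_\eps$ in place of $r_\eps$.
\end{enumerate}
\end{theorem}

The rate $r_\eps$ cannot be improved for any $\eta$, however weak the norm.

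\begin{theorem}\label{t:lower}
Let $\alpha<-\sigma_1$.
\begin{enumerate}
\item[(i)] Let $\Phi_0\in\CC^{-1/3}$ and $t>0$, and let $\Psi^\eps$ be any random element of $\CC^\alpha$ that is measurable with respect to $\xi^\eps$. Then
\[
\lim_{c\downarrow0}\ \limsup_{\eps\to0}\ \P\Big(\|\Phi(t)-\Psi^\eps\|_{\CC^\alpha}\le c\,\eps\sqrt{|\log\eps|}\Big)=0 .
\]
\item[(ii)] For $\eta\in(-\frac23,-\frac13)$ there are $\Phi_0\in\CC^\eta$ and $c>0$ such that, along a subsequence,
\[
\P\Big(\sup_{t\le T}\|\Phi(t)-\Phi^\eps(t)\|_{\CC^\alpha}\ge c\,\eps^{2+3\eta}\Big)\to1 .
\]
\end{enumerate}
\end{theorem}

In particular, no other choice of $C^{(\eps)}$ beats $\eps\sqrt{|\log\eps|}$. For the scheme in its customary form, Theorem~\ref{t:main}(iii) and \eqref{e:C} give the following.

\begin{corollary}
Let $\Phi_0$ be Lipschitz, start \eqref{e:DPhi} from its restriction to the grid, and omit $C_3^{(\eps)}$ from \eqref{e:C}. Then, at every fixed time, the error in $\CC^\alpha$ with $\alpha<-\frac32$ is $O(\eps|\log\eps|^2)$ in probability.
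\end{corollary}

\begin{remark}
The logarithm comes from the Wick cube of the linear solution, whose covariance behaves like $|z|^{-3}$. The covariance of its discretisation error behaves like $\eps^2|z|^{-5}$, which just fails to be integrable in parabolic dimension five. A borderline effect of the same kind determines the rate in \cite{GHS26}. We prove neither moment bounds for the error nor a limit law for it.
\end{remark}

The proof describes the equation at each scale by an effective force, as in the renormalisation group approaches of Kupiainen \cite{Kup16} and Duch \cite{Duc25}. Our a priori bound combines this with a maximum principle, following \cite{MW20,CMW23,DGR23}. The stochastic estimates use multiscale power counting \cite{Riv91}. That errors of first order in the mesh size involve three-loop mass corrections is known in lattice perturbation theory \cite{Moo98}, and lower bounds by conditioning on the available noise are classical \cite{DG01}.

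The main new point is a power counting for the \emph{difference} of two lattices which loses nothing at the critical order. Inner edges of a diagram are accurate to second order. This removes every logarithm except two: one is cancelled by $C_3^{(\eps)}$, and the other is the one in $r_\eps$.

\subsection*{Structure of the article}

Section~\ref{s:forces} introduces the effective forces. Section~\ref{s:det} is deterministic and contains the a priori bound and the stability estimate. The Gaussian bounds are obtained in Section~\ref{s:gauss}, and the two theorems are proved in Section~\ref{s:proofs}.

\subsection*{Notations and conventions}

We write $\eps=2^{-J-10}$ with an integer $J\ge2$. For $z=(t,x)$ we set $|z|=|t|^{1/2}\vee|x|$, and integration over $\T^3_\eps$ means $\eps^3\sum_x$. Kernels are identified with convolution operators and with their spatial Fourier symbols. Thus $G=\1_{t\ge0}e^{-t\ell}$, where $\ell(p)=1+4\eps^{-2}\sum_i\sin^2(\pi\eps p_i)$.

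We fix a smooth, radial, non-increasing function $\rho$ which equals $1$ for $|p|\le\frac12$ and $0$ for $|p|\ge1$, and we set $\rho_n=\rho(2^{-n}\cdot)$. For $\alpha<0$ we use the norm $\|f\|_{\CC^\alpha}=\sup_{n\ge0}2^{\alpha n}\|\rho_nf\|_\infty$.

A function has \emph{bandwidth} $b$ if its spatial frequencies satisfy $|p|\le b$. A grid function of bandwidth at most $2^{J+5}$ is identified with the corresponding trigonometric polynomial; their supremum norms are comparable. A trigonometric polynomial of bandwidth less than $\eps^{-1}$ has the same integral over $\T^3_\eps$ as over $\T^3$. Piecewise constant extension multiplies Fourier coefficients by $\Theta(\eps p)$, where $\Theta(p)=\prod_i\sin(\pi p_i)/(\pi p_i)$. For a grid function, $\|f\|_{\CC^\eta}$ is comparable to $\max_{j<J}2^{\eta j}\|\rho_jf\|_\infty+2^{\eta J}\|f\|_\infty$.

We set $w_j(z)=(1+4^j|t|)^{-M}(1+2^j|x|)^{-M}$. A bound involving $w_j$ is meant to hold for every $M$. Constants in $\ls$ may depend on $M$, on $\lambda$ and $T$, on the exponents, and on bounds for $|a|$ and $\|\Phi_0^\eps\|_{\CC^\eta}$. They never depend on $\eps$ or on a scale.

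\section{Effective forces}\label{s:forces}

We fix $\sigma$, as close to $\sigma_1$ as we wish, with $\sigma_1<\sigma<(6-s)/9$. Then
\begin{equation}\label{e:exponents}
\tfrac12<\sigma<\tfrac23,\qquad 9\sigma-6+s<0,\qquad 5\sigma-4+s<0,\qquad 3\sigma-2+s>0 .
\end{equation}
To gain access to the solution at a time $\tau\in[0,T]$, we switch off the noise and the nonlinearity after that time. Let $\zeta=\1_{[0,\tau]}\xi^\eps+\delta_{t=0}\,\Phi_0^\eps$ and $V=V_1+V_2+V_3$, where for times in $[0,\tau]$
\[
V_1(u)=-\lambda u^3+(3\lambda C_1^{(\eps)}+1-a)u,\qquad V_2(u)=-9\lambda^2C_2^{(\eps)}u,\qquad V_3(u)=\lambda^3C_3^{(\eps)}u,
\]
and $V_i=0$ at other times. The solution of $U=G(\zeta+V(U))$ equals $\Phi^\eps$ on $[0,\tau]$, and afterwards it follows the semigroup $e^{-t\ell}$. We write $\CV=V(U)$. All supremum norms are taken over times $t\le T+2$.

We will compare two such \emph{systems}. They have the same $\tau$, the first has mesh size $\eps$, and the second has mesh size $\eps$ or $\eps/2$. The difference of a quantity $f$ between the two is denoted by $\delta f$.

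\subsection{Decomposition of the heat kernel}

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We set $G_{\le-1}=0$, $G_{\le J}=G$ and
\[
G_{\le n}=\chi(4^nt)\rho_ne^{-t\ell}\quad(0\le n<J),\qquad g_n=G_{\le n}-G_{\le n-1},\qquad G_{>n}=G-G_{\le n}.
\]

\begin{lemma}\label{l:kernel}
One has $|g_j|\ls2^{3j}w_j$ for $0\le j\le J$. If $j<J$, then $g_j$ has bandwidth $2^j$, vanishes for $t\le4^{-j}$, and satisfies $|\partial_t^k\partial_x^lg_j|\ls2^{(3+2k+|l|)j}w_j$. For $j<J$, the kernel $\delta g_j$ satisfies the same bounds with the additional factor $(\eps2^j)^2$.
\end{lemma}

\begin{proof}
On the support of the symbol of $g_j$, either $t\ls4^{-j}$ or $\ell\gtrsim4^j$. Its derivatives of order $k$ in $p$ are therefore $O(2^{-jk}e^{-c4^jt})$. For $j=J$ the symbol is regarded as a periodic function of $p$. The bounds follow by summation by parts. For $\delta g_j$ we use that $\delta\ell=O(\eps^2|p|^4)$, with the corresponding bounds on derivatives.
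\end{proof}

We set $U_n=G_{\le n}(\zeta+\CV)$. The value $U(\tau)$ can be recovered from these functions, since for $1\le n<J$
\begin{equation}\label{e:recover}
\rho_{n-1}U(\tau)=\rho_{n-1}e^{2\cdot4^{-n}\ell}\,U_n(\tau+2\cdot4^{-n}).
\end{equation}

Let $K_n=(1+4^{-n}\partial_t)^{-2}\rho_{n+3}$, where the inverse is the causal one. This kernel is bounded by a multiple of $2^{5n}w_n$ and is Lipschitz at scale $2^{-n}$. We measure forces $f$, and fields $\phi$ of bandwidth $2^n$, by
\[
\|f\|_n=\|K_n^2f\|_\infty\quad(n\le J-2),\qquad [\phi]_n=\|(1+4^{-n}\partial_t)^2\phi\|_\infty\quad(n\le J-1).
\]
For the remaining $n\le J$, both are the supremum norm. For $n=J$ there is no restriction on the bandwidth. When $n\le j$, the operator $(1+4^{-j}\partial_t)(1+4^{-n}\partial_t)^{-1}$ is convolution with a probability measure. Together with Lemma~\ref{l:kernel}, this gives
\begin{equation}\label{e:norms}
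\|f\|_n\ls\|f\|_j,\quad \|\phi\|_\infty\le[\phi]_j\le[\phi]_n\quad(n\le j),\qquad [g_jf]_j\ls4^{-j}\|f\|_n\quad(j\le n+1).
\end{equation}
All our operators are causal. These bounds and the multilinear bounds below therefore also hold for the norms $\|\cdot\|_{n,t}$ and $[\cdot]_{n,t}$, in which only times up to $t$ are used.

\subsection{The expansion}

Give $V_i$ the grade $i$, and solve $F=V(u+G_{>n}F)$ with $u=\phi+G_{>n}\zeta$ as a formal series. Its first three terms are
\begin{align*}
F_n^1(\phi)&=V_1(u),\qquad\qquad F_n^2(\phi)=V_1'(u)\,G_{>n}F_n^1+V_2(u),\\
F_n^3(\phi)&=V_1'(u)\,G_{>n}F_n^2+\tfrac12V_1''(u)\,(G_{>n}F_n^1)^2+V_2(G_{>n}F_n^1)+V_3(u).
\end{align*}
We call $F_n=F_n^1+F_n^2+F_n^3$ the \emph{effective force}. Note that $F_J=V$. Since $G_{>n-1}=G_{>n}+g_n$, the full series satisfy $F_{n-1}(\phi)=F_n(\phi+g_n\zeta+g_nF_{n-1}(\phi))$. For the truncated series, this means that
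\[
H_n(\phi)=F_n\big(\phi+g_n\zeta+g_nF_{n-1}(\phi)\big)-F_{n-1}(\phi)
\]
consists of those terms of the first expression whose total grade is at least four. The remainder $R_n=\CV-F_n(U_n)$ satisfies $R_J=0$. Since $U_n=U_{n-1}+g_n\zeta+g_nF_{n-1}(U_{n-1})+g_nR_{n-1}$, it also satisfies
\begin{equation}\label{e:rec}
R_{n-1}=R_n+\big(F_n(U_n)-F_n(U_n-g_nR_{n-1})\big)+H_n(U_{n-1}).
\end{equation}

Let $F_n^{i,m}$, for $m\le2i+1$, be the part of $F_n^i$ that is $m$-linear in $\phi$. Let $\|F_n^{i,m}\|$ be its norm as a multilinear map from $[\cdot]_n$ to $\|\cdot\|_n$. The top parts $F_n^{i,2i+1}$ are compositions of products and of $i-1$ copies of $G_{>n}$. Hence
\begin{equation}\label{e:top}
\|F_n^{i,2i+1}\|\ls4^{-(i-1)n},\qquad \|\delta F_n^{i,2i+1}\|\ls(\eps2^n)^24^{-(i-1)n},
\end{equation}
where the second bound holds for $n\le J-2$, because only frequencies $|p|\le 7\cdot 2^n$ occur. The other parts are measured by
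\[
\CN_n=2^{-\sigma n}[g_n\zeta]_n+\sum_{i=1}^3\sum_{m=0}^{2i}4^{(i-1)n}\,2^{-(2i+1-m)\sigma n}\,\|F_n^{i,m}\| .
\]
For $n\le J-2$, we define $\CD_n$ by the same formula with $\delta(g_n\zeta)$ and $\delta F_n^{i,m}$ in place of $g_n\zeta$ and $F_n^{i,m}$. Finally, we set
\[
Z=1+\max_{n\le J}\CN_n,\qquad D=\eps^s+\max_{n\le J-2}2^{-sn}\CD_n .
\]

\section{Analysis of the discrete equations}\label{s:det}

For $A\ge Z$ we write $x_n=A2^{\sigma n}$ and $y_n=4^{-n}x_n^2$. If $[\phi]_n\ls x_n$, the definition of $Z$ and \eqref{e:top} give
\begin{equation}\label{e:Fbound}
\|F_n^i(\phi)\|_n\ls x_n^3y_n^{i-1},\qquad \|F^i_n(\phi)-F^i_n(\phi')\|_n\ls x_n^2y_n^{i-1}[\phi-\phi']_n,
\end{equation}
where $\phi'$ is any other field with $[\phi']_n\ls x_n$.

\begin{lemma}\label{l:rem}
There is $\theta_0>0$ such that, if $y_{n_0}\le\theta_0$ and $[U_n]_n\le x_n$ for all $n\ge n_0$, then $\|R_n\|_n\ls x_n^3y_n^3$ for all $n\ge n_0$. In particular, $\|\CV\|_n\ls x_n^3$ and $\|\CV-F_n^1(U_n)\|_n\ls x_n^3y_n$ for these $n$.
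\end{lemma}

\begin{proof}
Let $j>n_0$. By \eqref{e:norms} and \eqref{e:Fbound}, one has $[g_jF^i_{j-1}(U_{j-1})]_j\ls x_jy_j^i$. It follows that $\|H_j(U_{j-1})\|_j\ls x_j^3y_j^3$, and that
\[
[U_j-g_jR_{j-1}]_j=[U_{j-1}+g_j\zeta+g_jF_{j-1}(U_{j-1})]_j\ls x_j .
\]
Summing \eqref{e:rec}, we obtain
\[
\|R_n\|_n\ls\sum_{j>n}\big(y_j\|R_{j-1}\|_{j-1}+x_j^3y_j^3\big).
\]
The sequence $x_j^3y_j^3=A^92^{(9\sigma-6)j}$ decays geometrically. The finite number $Q=\max_{n\ge n_0}\|R_n\|_n/(x_n^3y_n^3)$ therefore satisfies $Q\ls\theta_0Q+1$, and the claim follows for small $\theta_0$.
\end{proof}

\subsection{An a priori bound}

\begin{proposition}\label{p:apriori}
One has $[U_n]_n\ls Z^32^{\sigma n}$ for all $n\le J$, and $\|U(\tau)\|_{\CC^{-\sigma}}\ls Z^3$.
\end{proposition}

\begin{proof}
Let $v=G\CV$, $v_n=G_{\le n}\CV$ and $W=\|v\|_\infty$. The supremum is attained at a time in $[0,\tau]$. Let $L=\partial_t+\ell$. For $n<J$ we have $v_n=\CK_nv$ and $Lv_n=\CK_n\CV$, where
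\[
\CK_n=LG_{\le n}=4^n\chi'(4^nt)\rho_ne^{-t\ell}.
\]
Hence $[U_n]_n\ls W+Z2^{\sigma n}$ for all $n$. In view of \eqref{e:recover}, it suffices to show that $W\ls Z^3$.

Fix a small $\theta>0$, and define $n$ by $\theta2^n\le W<\theta2^{n+1}$. If $W/Z^3$ is large enough in terms of $\theta$, then, since $\sigma<\frac23$, we have $n\geq 0$ and
\begin{equation}\label{e:large}
Z2^{\sigma n}\le\theta W .
\end{equation}
We show that this is impossible when $\theta$ is small. Note that it implies $2^n\gtrsim\theta^{-2}$ and $2^n\le\theta^2W^2$.

Suppose first that $n\ge J-1$. Then $\|G\zeta\|_\infty\ls\theta W$ and $|C^{(\eps)}|+|1-a|\ls2^J\ls\theta^2W^2$. Consider a point with $t\le\tau$ where $|v|=W$, and assume by symmetry that $v=W$ there. At this point $0\le Lv=-\lambda W^3+O(\theta W^3)$, a contradiction.

Now let $n\le J-2$. Lemma~\ref{l:rem} applies with $n_0=n$, $x_n\asymp W$ and $y_n\asymp\theta^2$. Since $x_ky_k$ decays geometrically in $k$, it gives
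\[
\|v-v_n\|_\infty\ls\sum_{k>n}x_ky_k\ls\theta^2W .
\]
By \eqref{e:large}, we have $\|U_n-v_n\|_\infty\ls\theta W$, and the terms $F_n^{1,m}(U_n)$ with $m\le2$ are $O(\theta W^3)$ in the norm $\|\cdot\|_n$. Consequently
\begin{equation}\label{e:max}
Lv_n=-\lambda\CK_n\big(\1_{[0,\tau]}v_n^3\big)+O(\theta W^3).
\end{equation}
Next, choose an integer $l\le n$ with $2^{-l}\asymp\theta^{1/2}$. Then $\|v_n-v_{n-l}\|_\infty\ls4^{l-n}\|\CV\|_n\ls\theta W$. The function $v_{n-l}=\CK_{n-l}v$ has parabolic Lipschitz constant $O(2^{n-l}W)$. Therefore
\begin{equation}\label{e:osc}
|v_n(z)-v_n(z')|\ls\theta^{1/2}W(1+2^n|z-z'|).
\end{equation}
Let $z=(t,x)$ maximise $|v_n|$ on $[0,\tau]\times\T^3_\eps$. By symmetry we may assume that $v_n(z)\ge W/2$. As $v_n$ vanishes at time zero, \eqref{e:osc} forces $t\ge2\cdot4^{-n}$. So $\CK_n(z-\cdot)$ is supported in $[0,\tau]$, and its integral is at least $e^{-2}$. Now \eqref{e:max} and \eqref{e:osc} give
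\[
0\le Lv_n(z)\le-\lambda e^{-2}W^3/8+O(\theta^{1/2}W^3),
\]
which is again a contradiction.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{p:stab}
Consider two systems, and let $Z$ be the larger of their two constants. There is an increasing deterministic function $C(\cdot)$, independent of $\eps$ and $\tau$, such that
\begin{equation}\label{e:stab}
\|\delta U(\tau)\|_{\CC^{-\sigma-s}}\le C(Z)D .
\end{equation}
Furthermore, for $n\le J-2$,
\begin{equation}\label{e:stab2}
\|\delta\CV-(\delta F_n^1)(U_n)\|_n\le C(Z)\Big(2^{(5\sigma-2+s)n}D+2^{2\sigma n}[\delta(G_{\le n}\zeta)]_n\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $A\asymp Z^3$ as provided by Proposition~\ref{p:apriori}. We will choose $n_0$ large in terms of $A$ only, and in particular so that Lemma~\ref{l:rem} applies. Constants $C_A$ depend on $A$ but not on $n_0$. If $n_0>J-2$, then $\eps$ and $D$ are bounded below in terms of $Z$, and both claims follow from Proposition~\ref{p:apriori}. Otherwise we set
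\[
\mathfrak a(t)=\max_{n_0\le n\le J-2}\frac{[\delta U_n]_{n,t}}{2^{(\sigma+s)n}},\qquad
\mathfrak b(t)=\max_{n_0\le n\le J-2}\frac{\|\delta R_n\|_{n,t}}{2^{(9\sigma-6+s)n}} .
\]

Consider $R_{j-1}-R_j$ for $n_0<j\le J-2$, as given by \eqref{e:rec}. Each of its terms is multilinear in the coefficients $F^{i,m}_j$ and $F^{i,m}_{j-1}$, in the kernel $g_j$, and in $g_j\zeta$, $U_j$, $U_{j-1}$ and $R_{j-1}$. The proof of Lemma~\ref{l:rem} bounds each term by $C_A2^{(9\sigma-6)j}$. Replacing a factor other than $R_{j-1}$ by its difference multiplies this bound by $C_A(D+\mathfrak a)2^{sj}$. Here we use Lemma~\ref{l:kernel}, \eqref{e:top} and $(\eps2^j)^2\ls D2^{sj}$. Replacing $R_{j-1}$ by its difference gives the bound $C_Ay_j\mathfrak b\,2^{(9\sigma-6+s)j}$.

At the finest scale, we bound the two systems separately:
\[
\|\delta R_{J-2}\|_{J-2}\le C_A2^{(9\sigma-6)J}\le C_AD2^{(9\sigma-6+s)J}.
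\]
Since $9\sigma-6+s<0$, summation over $j$ yields $\mathfrak b\le C_A(D+\mathfrak a+y_{n_0}\mathfrak b)$. So $\mathfrak b\le C_A(D+\mathfrak a)$ if $n_0$ is large. From $\CV=F_n(U_n)+R_n$ we then get
\begin{equation}\label{e:dV}
\|\delta\CV\|_{n,t}\le C_A\big(D+\mathfrak a(t)\big)2^{(3\sigma+s)n},\qquad n_0\le n\le J-2 .
\end{equation}

We insert this into $U_n=U_{n_0}+\sum_{n_0<j\le n}g_j(\zeta+\CV)$ and find
\[
\mathfrak a(t)\le[\delta U_{n_0}]_{n_0,t}+C_AD+C_Ay_{n_0}\mathfrak a(t).
\]
The last term is absorbed by enlarging $n_0$, which is now fixed. The kernels $g_j$ with $j\le n_0$ vanish for $t\le4^{-n_0}$. Hence \eqref{e:dV} also gives $[\delta U_{n_0}]_{n_0,t}\le C(Z)(D+\mathfrak a(t-4^{-n_0}))$. We arrive at
\[
\mathfrak a(t)\le C(Z)\big(D+\mathfrak a(t-4^{-n_0})\big),
\]
with $\mathfrak a=0$ at negative times. Finitely many iterations show that $\mathfrak a(T+2)\le C(Z)D$.

By \eqref{e:norms}, it follows that for all $n\le J-2$
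\[
\|\delta\CV\|_n\le C(Z)D2^{(3\sigma+s)n},\qquad [\delta(G_{\le n}\CV)]_n\le C(Z)D2^{(3\sigma-2+s)n},
\]
and $[\delta U_n]_n\le C(Z)D2^{(\sigma+s)n}$. The differences of $F_n^2(U_n)$, $F_n^3(U_n)$ and $R_n$ are at most $C(Z)D2^{(5\sigma-2+s)n}$. Together with the Lipschitz bound \eqref{e:Fbound} for $F_n^1$, this proves \eqref{e:stab2}.

It remains to bound $\|\rho_n\delta U(\tau)\|_\infty$ by $C(Z)D2^{(\sigma+s)n}$. For $n\le J-3$ this follows from \eqref{e:recover}. Indeed, the multiplier appearing there and $\Theta(\eps p)\rho_n$ are bounded on $L^\infty$, and their differences are $O((\eps2^n)^2)$. For larger $n$ we use $\|U(\tau)\|_\infty\ls A2^{\sigma J}$ for both systems.
\end{proof}

\section{Gaussian bounds}\label{s:gauss}

In this section, $\delta$ refers to the systems of Theorem~\ref{t:main} with mesh sizes $\eps$ and $\eps/2$. For a given $n$, we write $G_{>n}\zeta=h+\psi$, where $h$ comes from the initial condition and $\psi$ from the noise. We set $\Xi_n={:}\psi^3{:}$ if $s=1$, and $\Xi_n=h^3$ if $s<1$.

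\begin{proposition}\label{p:gauss}
There is $\kappa>0$ such that, for every $p<\infty$ and uniformly in $\eps$, $\tau$ and $n$,
\[
\|\CN_n\|_{L^p}\ls2^{-\kappa n}\quad(n\le J),\qquad \|\CD_n\|_{L^p}\ls2^{(s-\kappa)n}r_\eps\quad(n\le J-2).
\]
The first bound holds for arbitrary $a$ and $\Phi^\eps_0$ in bounded sets. Moreover, for fixed $n$, the quantities $[\delta(G_{\le n}\zeta)]_n$, $\|\delta F_n^{1,m}\|$ with $m\ge1$, and $\|\delta(F_n^{1,0}+\lambda\1_{[0,\tau]}\Xi_n)\|_n$ are $o(r_\eps)$ in $L^p$.
\end{proposition}

The proof occupies the next three subsections. Until its last step, we assume that $n\le J-2$.

\subsection{Diagrams}

We first split all ingredients into scales. Let $\psi_j=g_j\1_{[0,\tau]}\xi^\eps$, so that $\psi=\sum_{j>n}\psi_j$. Its covariance is $\sum_{j>n}c_j$, where
\[
c_j(z,z')=\sum_{k\wedge k'=j}\E\,\psi_k(z)\psi_{k'}(z').
\]
Let $\bar c_j(z-z')$ be defined in the same way without the factor $\1_{[0,\tau]}$, so that $\bar c=\sum_{j\ge0}\bar c_j$. We have $h=\sum_{j=n}^Jh_j$, where
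\[
h_n=(1-\chi(4^nt))e^{-t\ell}\rho_n\Phi_0^\eps,\qquad h_j=e^{-t\ell}(\rho_j-\rho_{j-1})\Phi_0^\eps\quad(j>n),
\]
with $\rho_J$ replaced by $1$ in $h_J$. Finally, we set
\[
b_n=-\sum_{j\le n}\bar c_j(0)-\frac{1-a}{3\lambda},\qquad b_j(z)=c_j(z,z)-\bar c_j(0)\quad(j>n).
\]
Wick ordering with respect to $\psi$ then gives $V_1(u)=-\lambda({:}u^3{:}+3\sum_{j\ge n}b_ju)$ on $[0,\tau]$, and similarly for the derivatives of $V_1$.

Write $w_j^\partial(z)=(1+4^j\operatorname{dist}(t,\{0,\tau\}))^{-M}$. Lemma~\ref{l:kernel} yields, for $j,k>n$ and times in $[0,\tau]$,
\begin{gather}
|\E\,\psi_j(z)\psi_k(z')|\ls4^{-|j-k|}\,2^{j\wedge k}w_{j\wedge k}(z-z'),\label{e:cross}\\
|c_j|+|\bar c_j|\ls2^jw_j,\qquad |c_j-\bar c_j|\ls2^jw_jw_j^\partial,\qquad |b_j|\ls2^jw_j^\partial,\qquad |h_j|\ls2^{|\eta|j}w_j^\partial.\label{e:edges}
\end{gather}
The bound on $\bar c_j$ holds at all times. Also $|b_n|\ls2^n$ and $|h_n|\ls2^{|\eta|n}$.

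For $j<J$, these objects have bandwidth $2^j$. Their differences satisfy \eqref{e:edges}, or the bounds on $b_n$ and $h_n$, with the additional factor $(\eps2^j)^2$. Indeed, only the values of $\ell$ on $|p|\le2^j$ enter, and $\rho_j\Phi_0^\eps=\rho_j\Phi_0$.

On the frequencies $|p|\le2^J$, the noises $\xi^\eps$ and $\xi^{\eps/2}$ are both white. Computing the overlap of the cubes shows that their cross-covariance is the multiplier $\prod_i\cos^2(\pi\eps p_i/2)=1+O(\eps^2|p|^2)$. So, for $j,k<J$, the bound \eqref{e:cross} remains true when the two fields come from different grids. Replacing $\psi_j$ by $\delta\psi_j$ improves it by a factor $\eps2^j$, replacing $\psi_k$ by $\delta\psi_k$ improves it by $\eps2^k$, and the two improvements can be combined.

Set $\tilde\phi_a=(1+4^{-n}\partial_t)^2\phi_a$, so that $\phi_a=K_n\tilde\phi_a$. We can write
\begin{equation}\label{e:W}
K_nF_n^{i,m}(\phi_1,\dots,\phi_m)(y)=\int\CW(y;y_1,\dots,y_m)\prod_a\tilde\phi_a(y_a)\,dy_a .
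\end{equation}
By Wick's theorem, the terms of $\CW$ without $V_2$ and $V_3$ form a linear combination of \emph{diagrams}. A diagram is a rooted tree with $i$ vertices, each of which is integrated over $[0,\tau]\times\T^3_\eps$ and has three inputs and one output. The output of the root carries $K_n(y-\cdot)$. Every other output is joined to an input of the parent by a \emph{tree edge} $g_j$. Each remaining input is used in one of the following ways:
\begin{itemize}
\item it is joined to an input of another vertex by a \emph{covariance edge} $c_j$;
\item it is joined to another input of the same vertex by a \emph{loop} $b_j$;
\item it carries a \emph{data edge} $h_j$, a \emph{noise leg} $\psi_j$, or an \emph{external leg} $K_n(\cdot-y_a)$.
\end{itemize}
The noise legs are multiplied as a Wick product. We call $j$ the \emph{label} of an edge or leg, and all labels are summed over. The kernels $K_n$ have label $n$. Up to labels, there are finitely many diagrams.

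\subsection{Renormalisation}

\paragraph{Sunsets.} A \emph{sunset} is a vertex $z'$ joined to its parent $z$ by two covariance edges, in addition to the tree edge. A diagram contains at most one. Its kernel is $18\lambda^2S_\bj$, where $S_\bj(z,z')=\1_{[0,\tau]}(t)\,g_{j_1}c_{j_2}c_{j_3}$. Let $\bar S_\bj=g_{j_1}\bar c_{j_2}\bar c_{j_3}$ and $\bar s_\bj=\int\bar S_\bj$. The terms of $F_n$ containing $V_2$ are exactly those obtained by replacing a sunset by the constant $-9\lambda^2C_2^{(\eps)}=-18\lambda^2\sum_\bj\bar s_\bj$, where the sum is over all labels in $[0,J]$.

Let $\mathfrak g$ be the kernel on the output of $z$, and let $k$ be its label. If $\min\bj\le k$, we leave the sunset unchanged. If $\min\bj>k$, we combine it with its counterterm:
\begin{equation}\label{e:subtract}
\begin{split}
\int\mathfrak g(\cdot-z)S_\bj(z,z')\,dz-\bar s_\bj\,\mathfrak g(\cdot-z')
&=\int\big(\mathfrak g(\cdot-z)-\mathfrak g(\cdot-z')\big)\bar S_\bj(z-z')\,dz\\
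&\quad+\int\mathfrak g(\cdot-z)\big(S_\bj-\bar S_\bj\big)\,dz .
\end{split}
\end{equation}
We call the first term \emph{subtracted}. Since $\mathfrak g$ is Lipschitz at scale $2^{-k}$, its integrand obeys the same bound as the original one, multiplied by the \emph{gain} $2^{-(\max\bj-k)}$. By \eqref{e:edges}, the second integrand obeys the original bound multiplied by $w^\partial_{\min\bj}(z')$. We record this factor as a \emph{correction edge} with label $\min\bj$, which uses no input.

What remains of $V_2$ is a \emph{counterterm vertex}, with a single input and with coefficient $-18\lambda^2M_k$, where $M_k=\sum_{\min\bj\le k}\bar s_\bj$. We have $|\bar s_\bj|\ls\prod_a2^{j_a-\max\bj}$, and $\delta\bar s_\bj$ has the additional factor $(\eps2^{\max\bj})^2$. Therefore
\begin{equation}\label{e:M}
|M_k|\ls1+k,\qquad |\delta M_k|\ls\sum_{j\le J+1}2^{-(j-k)_+}(\eps2^j)^2\ls\eps2^k .
\end{equation}
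From now on, a counterterm vertex is counted as two vertices.

\paragraph{Mass diagrams.} A \emph{mass diagram} is a diagram with three vertices, without loops or correction edges, in which exactly one input is used by neither a tree edge nor a covariance edge. Let $z_*$ be the vertex with this input, and let $j^\circ$ be the smallest label of a tree or covariance edge. Let $\lambda^3I_\bj$ be the number obtained by replacing each $c_j$ by $\bar c_j$, removing the time cutoffs and integrating out the other vertices.

We proceed as in \eqref{e:subtract}, with $K_n$ in place of $\mathfrak g$ and $z_*$ in place of $z'$. This splits the diagram into a subtracted term with gain $2^{-(j^\circ-n)}$, terms with a correction edge of label $j^\circ$, and a single vertex with coefficient $\lambda^3I_\bj$.

The sum of $I_\bj$ over all mass diagrams and all labels in $[0,J]$ is \eqref{e:I}. To see this, recall that the chain of three vertices has coefficient $-9\lambda^3$, and that it admits $24$, $12$ and $12$ contractions of the forms $\bar c_{12}\bar c_{13}\bar c_{23}$, $\bar c_{13}^{\,2}\bar c_{23}$ and $\bar c_{13}\bar c_{23}^{\,2}$. The root with two children has coefficient $-3\lambda^3$, with $6$ contractions of the form $\bar c_{23}^{\,3}$ and, by symmetry, $36$ of the form $\bar c_{12}\bar c_{23}^{\,2}$. The term $V_1'\,GV_2$ gives $54\lambda^3C_2^{(\eps)}\int G\bar c$. Together with $V_3$, the single vertices therefore add up to one vertex with coefficient $\lambda^3M_n'$, where
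\begin{equation}\label{e:Mprime}
M_n'=C_3^{(\eps)}+\sum_{j^\circ>n}I_\bj=I^{(0)}-\sum_{j^\circ\le n}I_\bj .
\end{equation}

\paragraph{Differences.} We write $\delta\CW$ as a sum of diagrams with one \emph{marked} edge or leg. Diagrams with some label at least $J$ are kept separately for the two grids, and we mark the first edge or leg with such a label. In all other diagrams, the integrand has bandwidth less than $\eps^{-1}$ at each vertex. Both grid sums are then integrals over $\T^3$, and the difference telescopes. We mark the factor that is replaced by its difference. If this factor is $M_k$, we mark the output of the counterterm vertex.

A mark on label $j$ improves our bounds by the factor $\eps2^j$ if it sits on a noise leg or on the output of a counterterm vertex. In all other cases it improves them by $(\eps2^j)^2$, and we call it \emph{of second order}. For $j\ge J$ this is trivially true, because $\eps2^j\asymp1$.

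\subsection{Power counting}

The second moment of a diagram, summed over its labels, is a sum of \emph{paired diagrams}. These consist of two copies with independent labels, whose noise legs are joined in pairs by \emph{cross edges} \eqref{e:cross}. A cross edge joining the labels $j$ and $k$ receives the label $j\wedge k$, and it inherits the marks of both legs. This transfer of marks costs at most $2^{|j-k|}$, and the remaining factor $2^{-|j-k|}$ takes care of the sum over $j\vee k$.

Loops, data edges and correction edges are called \emph{boundary edges}. They are attached to a single vertex. We assign the \emph{order} $3$ to tree edges, $1$ to covariance edges, cross edges and loops, $|\eta|$ to data edges, and $0$ to correction edges.

For $l>n$, a \emph{cluster at level $l$} is a connected component, with at least one edge, of the graph formed by the edges of label at least $l$. For a cluster $\gamma$, let $\nu$ be its number of vertices and $d$ its number of data edges. Let $q\ge1$ and $f$ be the numbers of its outputs and inputs that are not used by edges of $\gamma$. Let $\beta=1$ if $\gamma$ has a boundary edge, and $\beta=0$ otherwise. We define
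\begin{equation}\label{e:omega}
\omega_0(\gamma)=\nu-5+\tfrac52q+\tfrac12f+\big(\tfrac12+\eta\big)d+2\beta .
\end{equation}
Counting inputs shows that $d+f\equiv q\pmod 2$ and $d\le2\nu+q$.

Each gain is distributed as one factor $\frac12$ per level. For a subtracted sunset, this factor goes to the cluster containing its two vertices, at the levels $k<l\le\max\bj$. For a subtracted mass diagram, it goes to the cluster containing all its vertices, at the levels $n<l\le j^\circ$. Let $\omega(\gamma)$ be $\omega_0(\gamma)$ plus the number of such factors received by $\gamma$.

\begin{lemma}\label{l:count}
For fixed labels, a paired diagram is bounded by a constant times
\[
B^2\prod_{l>n}\ \prod_{\gamma\text{ at level }l}2^{-\omega(\gamma)},\qquad\text{where}\quad
B=4^{-(i-1)n}2^{(2i+1-m)\sigma_1n}\prod_{a=1}^m2^{5n}w_n(y-y_a),
\]
multiplied by the factors coming from the marks and by $1+k$ for each counterterm vertex whose output has label $k$.
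\end{lemma}

\begin{proof}
Every vertex and every $y_a$ is connected to $y$ by kernels of label at least $n$. Using part of their decay, we extract the factor $\prod_aw_n(y-y_a)$, as well as a factor $w_n(y-z)$ for each vertex $z$. We regard the latter as an edge of label $n$ from $z$ to $y$.

We integrate the spatial variables along a spanning tree with maximal labels, starting from its leaves. An edge of label $j$ gives a factor $2^{-3j}$. We do the same for the time variables, now treating boundary edges as edges to $y$, and each edge gives a factor $4^{-j}$.

Consider a cluster at level $l$ with $\nu'$ integration variables. It contains $\nu'-1$ edges of the first spanning tree and $\nu'-1+\beta$ edges of the second. Compared to the case where all labels equal $n$, which gives $B^2$, this cluster therefore contributes $2^{-\omega_0}$ with
\[
\omega_0=5(\nu'-1)+2\beta-\sum_{e\in\gamma}\operatorname{order}(e).
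\]
This expression is unchanged if a counterterm vertex is replaced by a sunset, so we may take $\nu'=\nu$. There are then $\nu-q$ tree edges and $(2\nu+q-d-f)/2$ edges of order one, which gives \eqref{e:omega}.
\end{proof}

Suppose that a cluster at level $l$ has exactly one data edge $h_j$, and that $j\ge l+10$. The frequencies of $h_j$ satisfy $|p|\ge2^{j-2}$. All other factors that break the invariance of the cluster under spatial translations have bandwidth at most $2^{l+2}$, and there are at most $16$ of them. The diagram then vanishes, by conservation of frequency. Hence, in a non-vanishing diagram, clusters with $d=1$ occur at a bounded number of levels. At the price of a constant, we may and do replace their $\omega$ by $3$.

\begin{lemma}\label{l:degree}
Let $\mu\in\{0,1,2\}$ be the number of marks in a cluster $\gamma$. Then $\omega(\gamma)>s\mu$, except in the following \emph{marginal} cases, where $\omega(\gamma)=s\mu$:
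\begin{enumerate}
\item[(a)] $\mu=1$, and $\gamma$ is a vertex with three data edges;
\item[(b)] $s=\mu=1$, and $\gamma$ is a vertex with a loop, a subtracted sunset, or a \emph{bubble} (two vertices joined by a tree edge and one covariance edge) that is not part of a subtracted sunset;
\item[(c)] $s=1$, $\mu=2$, and $\gamma$ consists of two vertices joined by three cross edges.
\end{enumerate}
No marginal cluster properly contains another one, or contains the output edge of a counterterm vertex. In cases (a) and (b), the mark is of second order.
\end{lemma}

\begin{proof}
We use that $|\frac12+\eta|\le\frac16$. Suppose first that $q\ge2$, so that $\nu\ge2$. If $\beta=1$, then $d\le2\nu+q$ gives $\omega_0\ge\frac23\nu+\frac73q-3\ge3$. If $\beta=0$, then $\omega_0\ge2$, with equality only for $\nu=q=2$ and $f=0$. A cluster with two marks meets both copies, so only case (c) is marginal.

Now let $q=1$. Then $\gamma$ lies in one copy, $\mu\le1$, and $d+f$ is odd. If $d\ge2$, we have
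\[
\omega_0-s=(\nu-1)+\tfrac12f+(d-3)\big(\tfrac12+\eta\big).
\]
For $d=2$ this is positive, because $f\ge1$. For $d\ge3$ it is at least $\frac23(\nu-1)+\frac12f$, because $d-3\le2(\nu-1)$. It therefore vanishes only for a vertex with three data edges.

If $d=0$ and $\beta=1$, then $\omega_0=\nu+\frac12(f-1)$. This exceeds $1$ unless $\gamma$ is a single vertex with a loop.

If $\beta=0$, then $\nu\ge2$ and $\omega_0=\nu-\frac52+\frac12f$. This is at least $2$, except in three cases.
\begin{itemize}
\item For $(\nu,f)=(2,1)$, the cluster is a sunset and $\omega_0=0$. Its labels exceed that of its output, and it has no correction edge. So it is subtracted, and $\omega=1$.
\item For $(\nu,f)=(2,3)$, the cluster is a bubble and $\omega_0=1$. If it is part of a subtracted sunset, it receives the gain, and $\omega=2$.
\item For $(\nu,f)=(3,1)$, the cluster is a mass diagram without correction edge, and $\omega_0=1$. So it is subtracted, and $\omega\ge2$.
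\end{itemize}
The remaining statements can be read off from the list (a)--(c).
\end{proof}

\begin{lemma}\label{l:sum}
Summed over its labels, a paired diagram without marks is $O((1+n)^2B^2)$. A paired diagram with one mark in each copy is $O((1+n)^2B^2(\eps2^n)^{2s})$, with an additional factor $J$ if case (c) can occur.
\end{lemma}

\begin{proof}
The factor of a mark on label $j$ is at most a constant times $(\eps2^j)^s=(\eps2^n)^s\prod_{n<l\le j}2^s$. A mark of second order leaves the additional factor $2^{-(J-j)}$. We thus have to sum the product $\Pi$ of these additional factors and of $2^{-(\omega(\gamma)-s\mu(\gamma))}$ over all levels and clusters. By Lemma~\ref{l:degree}, each cluster contributes at most $1$, and each non-marginal one at most $2^{-\kappa_0}$ for some $\kappa_0\in(0,1)$.

Let $e$ be an edge with label $j_e$. If $e$ lies in no marginal cluster, then $\Pi\ls2^{-\kappa_0(j_e-n)}$. This applies to the output of a counterterm vertex, and it allows us to replace the factor $1+k$ by $1+n$.

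Otherwise, let $l$ be the highest level at which $e$ lies in a marginal cluster $\gamma$. In cases (a) and (b), $\gamma$ contains a mark of second order, on some label $j'\ge l$. At the levels in $(l,j']$, the cluster containing this mark is a proper subgraph of $\gamma$, so it is not marginal. Hence
\[
\Pi\ls2^{-\kappa_0(j'-l)}2^{-(J-j')}\ls2^{-\kappa_0|J-j_e|}.
\]
In case (c), we have $\Pi\ls2^{-\kappa_0(j_e-l_*)}$, where $l_*=l$ is the smallest label of the three cross edges. There is only one cluster of this type, since it contains both marks.

Taking the geometric mean of these bounds over $e$, we get
\[
\Pi\ls\prod_e2^{-\kappa_1\operatorname{dist}(j_e,\{n,J,l_*\})}
\]
for some $\kappa_1>0$, where $l_*$ is present only in case (c). For fixed $l_*$ this is summable uniformly in $n$ and $J$, and there are $O(J)$ values of $l_*$.
\end{proof}

\begin{lemma}\label{l:C3}
The limit $I^{(0)}$ exists and $|C_3^{(\eps)}|\ls\eps J^2$. Moreover, $|M_n'|\ls(1+n)^22^{-n}$ and $|\delta M_n'|\ls(1+n)^2\eps$.
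\end{lemma}

\begin{proof}
Let $I_l$ be the sum of the $I_\bj$ with $j^\circ=l$. We apply the proofs of Lemmas~\ref{l:count}--\ref{l:sum} to a single mass diagram with one vertex held fixed, and with $l$ in the role of $n$. There are no data edges, so we may take $s=1$. There are no cross edges either, and the whole diagram is not a cluster at any level above $l$. When all labels equal $l$, its size is $2^{-l}$. We obtain
\[
|I_l|\ls(1+l)2^{-l},\qquad |\delta I_l|\ls(1+l)2^{-l}\cdot\eps2^l .
\]
Hence $|\delta I^{(\eps)}|\ls\eps J^2$, which proves the first two claims. The other two follow from the two expressions in \eqref{e:Mprime}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gauss}]
Let $n\le J-2$ and $m\le2i$. By Lemma~\ref{l:C3}, the vertex with coefficient $M_n'$ can be treated as a counterterm vertex multiplied by $(1+n)2^{-n}$, and this matches the value of $B$ for $i=3$. The kernels $\CW$ belong to the Wiener chaoses of order at most seven. Lemma~\ref{l:sum} and the equivalence of moments \cite[Thm.~5.10]{Jan97} therefore give, pointwise,
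\[
\|\CW\|_{L^p}\ls(1+n)^2B,\qquad \|\delta\CW\|_{L^p}\ls(1+n)^22^{sn}r_\eps B .
\]
By \eqref{e:W} and H\"older's inequality, $\|F_n^{i,m}\|$ is at most a constant times $2^{5n/p}$ times the $L^p([0,T+2]\times\T^3)$ norm of $y\mapsto\int|\CW|\,dy_1\cdots dy_m$. The same holds for the difference. Since $\sigma>\sigma_1$ and $2i+1-m\ge1$, the required bounds follow for large $p$, and hence for all $p$.

The function $g_n\zeta$ is the sum of a deterministic part of size $2^{|\eta|n}$ and a Gaussian part with variance $O(2^n)$. Differences come with the factor $\eps2^n$, and time derivatives with the factor $4^n$. Kolmogorov's criterion gives the bounds on $[g_n\zeta]_n$ for all $n\le J$, and on its difference for $n\le J-2$.

For $n\ge J-1$, we bound $F_n^{i,m}$ directly in the supremum norm. We use the bound just obtained on $\|G_{>n}\zeta\|_\infty$, together with $\|G_{>n}\|_{L^1}\ls4^{-J}$, $C_1^{(\eps)}\ls2^J$, $|C_2^{(\eps)}|\ls J$ and $|C_3^{(\eps)}|\ls J^22^{-J}$.

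It remains to prove the last statement. The first quantity there is $O(\eps)$. If $s=1$, removing ${:}\psi^3{:}$ from $F_n^1$ excludes case (c), so the other quantities are $O(\eps)$ as well. If $s<1$, removing $h^3$ excludes all marginal clusters. The proof of Lemma~\ref{l:sum} then works with a slightly larger exponent in place of $s$.
\end{proof}

\begin{corollary}\label{c:unif}
The random variable $Z_*=\sup_\eps\sup_{\tau\le T}Z$ has finite moments of all orders. For all $p<\infty$ and $\kappa'>0$, one has $\sup_\tau\|D\|_{L^p}\ls r_\eps$ and $\|\sup_\tau D\|_{L^p}\ls\eps^{s-\kappa'}$.
\end{corollary}

\begin{proof}
The first bound on $D$ follows by summing Proposition~\ref{p:gauss} over $n$.

By causality, $F_n^{i,m}$ equals $\1_{[0,\tau]}$ times the same coefficient for $\tau=T$. For $n\ge J-1$, its norm is thus increasing in $\tau$. All other terms in $\CN_n$ and $\CD_n$ are $\frac14$-H\"older continuous in $\tau$, with a constant that is $O(\eps^{-C})$ in every $L^p$. This follows from crude supremum bounds on the grid and from the regularity of Brownian motion. It therefore suffices to consider polynomially many values of $\tau$. As $p$ is arbitrary, taking the supremum over $\tau$ inside the norms of Proposition~\ref{p:gauss} costs at most $\eps^{-\kappa'}$. This gives the second bound on $D$.

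For fixed $n$, we bound $\sup_\eps\CN_n$ by its values on the grids with $J\le n+2$, plus the sum of $\CD_n$ over all grids with $J\ge n+2$. This yields $\|\sup_{\eps,\tau}\CN_n\|_{L^p}\ls2^{(2\kappa'-\kappa)n}$, which is summable for small $\kappa'$.
\end{proof}

\section{The rate of convergence of the discrete $\Phi^4_3$ model}\label{s:proofs}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $U(\tau)=\Phi^\eps(\tau)$, Propositions~\ref{p:apriori} and~\ref{p:stab} give, for all $\tau\le T$,
\[
\|\Phi^\eps(\tau)\|_{\CC^{-\sigma}}\ls Z_*^3,\qquad \|\Phi^\eps(\tau)-\Phi^{\eps/2}(\tau)\|_{\CC^{-\sigma-s}}\le C(Z_*)D .
\]
By Corollary~\ref{c:unif} and the Borel--Cantelli lemma, $\sup_\tau D=O(\eps^{s-\kappa'})$ almost surely, for every $\kappa'>0$. So $\Phi^\eps$ converges in $\CC^{-\sigma-s}$ at this rate, uniformly on $[0,T]$, to a limit $\Phi$. Interpolating with the bound in $\CC^{-\sigma}$ and taking $\sigma$ close to $\sigma_1$ proves (i).

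For fixed $\tau$, the sum of $D$ over the mesh sizes $\eps,\eps/2,\dots$ is $O(r_\eps)$ in $L^2$. Since $C(Z_*)$ is almost surely finite, this proves (ii).

On a fixed grid, $g_n\zeta$ and $F_n^{i,m}$ are polynomials of degree at most seven in $(a,\Phi_0^\eps)$. Proposition~\ref{p:gauss} bounds them in $L^p$, uniformly on bounded sets. A polynomial of bounded degree which is bounded on a ball is Lipschitz on any smaller ball. The perturbed and unperturbed systems therefore satisfy $\|D\|_{L^p}\ls\eps^s+d_\eps$, and their constants $Z$ have bounded moments. Now (iii) follows from \eqref{e:stab} and (ii).

It remains to identify $\Phi$. By \cite[Thm.~1.1]{HM18}, the solutions of \eqref{e:DPhi} with certain constants $\tilde C^{(\eps)}$ and a parameter $\tilde a$ converge in probability to the solution of \eqref{e:Phi} from \cite{Hai14} with parameter $\tilde a$, up to its lifetime. The hypothesis on the initial data holds for our $\Phi_0^\eps$, with $\eta$ slightly decreased.

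The constants $\tilde C^{(\eps)}$, given in \cite[Sec.~7]{HM18}, are defined like $3\lambda C_1^{(\eps)}-9\lambda^2C_2^{(\eps)}$. The only change is that $G$ is replaced by a compactly supported kernel that differs from it by $O((|z|\vee\eps)^{-1})$ near the origin. So $C^{(\eps)}-\tilde C^{(\eps)}$ is bounded, and it converges along a subsequence to some $a_0$. Choose $\tilde a=a-a_0$. Along this subsequence, (iii) shows that the same lattice solutions converge to our $\Phi$. The two limits therefore agree.
\end{proof}

\subsection{Proof of the lower bounds}

We first isolate the leading part of the error. Fix a large $n$ and a test function $\varphi$, in one of two ways. Either $\hat\varphi=\rho_{n-1}-\rho_{n-2}$ and $\tau>0$ is fixed, or $\varphi=1$ and $\tau=4^{-n}$. Let
\[
O^\eps=\int_{\T^3_\eps}\Phi^\eps(\tau)\varphi,\qquad \vartheta(t)=e^{(\tau-t)(\Delta-1)}\varphi,\qquad X^\eps=\int_0^\tau\!\!\int_{\T^3_\eps}\Xi_n\,\vartheta .
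\]
By Proposition~\ref{p:gauss} and its proof, $X^\eps$ converges in $L^2$ to a limit $X$.

\begin{lemma}\label{l:lead}
One has $\langle\Phi(\tau),\varphi\rangle-O^\eps=-\lambda(X-X^\eps)+\mathcal E$, where for every $c>0$
\[
\lim_{n\to\infty}\limsup_{\eps\to0}\P(|\mathcal E|>cr_\eps)=0 .
\]
\end{lemma}

\begin{proof}
We have $O^\eps=\int(\zeta+\CV)\,e^{-(\tau-t)\ell}\varphi$. For fixed $n$, replacing the test function by $\vartheta$ causes an error $C(Z_*)O(\eps^2)$, and $\delta\int\zeta\vartheta$ is $O(\eps)$ in $L^2$.

For both choices of $\varphi$, the restriction of $\vartheta$ to $[0,\tau]$ extends to a function that is smooth and localised in time at scale $4^{-n}$. Hence $|\int f\vartheta|\ls4^{-n}\|f\|_n$ for every $f$ supported in $[0,\tau]$. Combining this with \eqref{e:stab2} and the last statement of Proposition~\ref{p:gauss}, we get
\[
|\delta O^\eps+\lambda\,\delta X^\eps|\le C(Z_*)\big(2^{(5\sigma-4+s)n}D+\tilde D\big),
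\]
where $\|\tilde D\|_{L^2}=o(r_\eps)$ for fixed $n$. We sum over the mesh sizes $\eps,\eps/2,\dots$ and use Corollary~\ref{c:unif}. The claim follows because $5\sigma-4+s<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(i)]
We take $s=1$, $\tau=t$ and the first choice of $\varphi$, with $2\cdot4^{-n}\le\tau$. Then $X$ is the third order Wiener integral of a symmetric kernel $k$. Letting $\eps\to0$ in the spatial Fourier coefficients of the kernel of $X^\eps$ shows that
\[
\hat k(t_1,p_1,t_2,p_2,t_3,p_3)=\int_0^\tau\hat\vartheta(t',p_1+p_2+p_3)\prod_{a=1}^3\1_{t_a\ge0}\,G_{>n}(t'-t_a,p_a)\,dt',
\]
where now $\ell(p)=1+4\pi^2|p|^2$.

Let $P$ be the projection given by averaging over the cubes, so that $\xi^\eps$ carries the same information as $P\xi$. Let $X'$ be obtained from $X$ by resampling $(1-P)\xi$. Then
\[
\E(X-X')^2=12\,\|(1-P^{\otimes3})k\|^2\ge12\,\|((1-P)\otimes1\otimes1)k\|^2 .
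\]
Fix $p_2$ and $p_3$. The frequencies $p_1$ that occur lie in a ball of radius $2^{n-1}$, so they are distinct modulo $\eps^{-1}$. The images under $P$ of the corresponding exponentials are therefore orthogonal, with norms $|\Theta(\eps p_1)|$. Consequently, the last squared norm equals
\[
\sum_{p_1,p_2,p_3}\big(1-\Theta(\eps p_1)^2\big)\int_0^\tau\!\!\int_0^\tau\hat\vartheta(t',p)\,\hat\vartheta(t'',p)\prod_{a=1}^3\hat c(t',t'',p_a)\,dt'dt'' .
\]
Here $p=p_1+p_2+p_3$, and $\hat c$ is the symbol of the covariance of $\psi$ in the continuum. All factors are non-negative.

For $n+10\le j\le J$, we keep the terms where $2^j\le|p_1|<2^{j+1}$ and $|p_2|,|p_3|\asymp2^j$. We restrict the times to $t',t''\in[\tau-4^{-n},\tau]$ with $|t'-t''|\le4^{-j}$. There we have
\[
1-\Theta(\eps p_1)^2\gtrsim\eps^24^j,\qquad \hat c\gtrsim4^{-j},\qquad \hat\vartheta\gtrsim\hat\varphi .
\]
There are $\gtrsim2^{6j}$ choices of $(p_1,p_2)$, and $\sum_p\hat\varphi(p)^2\gtrsim2^{3n}$. Each $j$ thus contributes at least a constant times
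\[
\eps^24^j\cdot4^{-3j}\cdot4^{-n-j}\cdot2^{6j}\cdot2^{3n}=\eps^22^n .
\]
Hence $\|X-X'\|_{L^2}\gtrsim2^{n/2}r_\eps$ for small $\eps$, with a constant independent of $n$.

The Carbery--Wright inequality \cite[Thm.~8]{CW01} states that a polynomial $Y$ of degree at most three in Gaussian variables satisfies $\P(|Y|\le u)\ls(u/\|Y\|_{L^2})^{1/3}$, with a universal constant. By approximation, it applies to $X-X'$. Given $\xi^\eps$, the variables $X$ and $X'$ are independent and have the same law. For every $\xi^\eps$-measurable random variable $\mathcal M$, Jensen's inequality therefore gives
\[
\P\big(|\lambda X-\mathcal M|\le2r_\eps\big)^2\le\P\big(\lambda|X-X'|\le4r_\eps\big)\ls2^{-n/6}.
\]
We apply this with $\mathcal M=O^\eps+\lambda X^\eps-\langle\Psi^\eps,\varphi\rangle$. By Lemma~\ref{l:lead}, the quantity
\[
\limsup_{\eps\to0}\P\big(|\langle\Phi(\tau)-\Psi^\eps,\varphi\rangle|\le r_\eps\big)
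\]
tends to zero as $n\to\infty$. Since $|\langle f,\varphi\rangle|\le2\cdot2^{|\alpha|n}\|f\|_{\CC^\alpha}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(ii)]
We take $\varphi=1$, $\tau=4^{-n}$ and
\[
\Phi_0(x)=\sum_{k\ge2}2^{|\eta|k^2}\big(\cos(2\pi2^{k^2}x_1)+\cos(2\pi2^{k^2+1}x_1)\big)\in\CC^\eta .
\]
On $[0,\tau]$ we have $h=e^{-t\ell}\Phi_0^\eps$. Three frequencies of $\Phi_0$ add up to zero only if they are $\pm(2^{k^2},2^{k^2},-2^{k^2+1})$, in some order. Writing $\ell(j)$ for the value of $\ell$ at $(j,0,0)$, we get
\[
X=\frac34\sum_{k\ge2}2^{3|\eta|k^2}\int_0^\tau e^{-(\tau-t)}\,e^{-t(2\ell(2^{k^2})+\ell(2^{k^2+1}))}\,dt,
\]
with the continuum symbol $\ell$. The $k$th term is positive, and it is comparable to $2^{-sk^2}$ when $k^2\ge n$.

If $J=k_0^2$, then $X^\eps$ is the same sum, restricted to $k<k_0$ and with the discrete symbol. The terms with $k<k_0$ differ in total by $O(\eps^22^{(2-s)(k_0-1)^2})=o(\eps^s)$. Along this subsequence, we thus have $X-X^\eps\ge c_1\eps^s$ for small $\eps$, with $c_1>0$ independent of $n$.

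Finally, $|\langle\Phi(\tau),1\rangle-O^\eps|\le\|\Phi(\tau)-\Phi^\eps(\tau)\|_{\CC^\alpha}$. Lemma~\ref{l:lead} gives the claim with $c=\lambda c_1/2$, upon letting first $\eps\to0$ and then $n\to\infty$.
\end{proof}

\end{document}
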